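\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\osc}{\operatornamewithlimits{ess\,osc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[H\"older estimates for fractional fast diffusion]{A Short Proof of H\"older Estimates for the Fractional Fast Diffusion Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of S.~Kim and K.-A.~Lee that bounded weak solutions of $(v^{1/m})_t+(-\Delta)^\sigma v=0$ are locally H\"older continuous. The oscillation is reduced by testing the equation twice, with a fixed bump function and with the truncation of $v$ by a bump that grows linearly in time. The proof uses no extension, Sobolev inequality or De Giorgi iteration, and it does not distinguish the region where $v$ is near zero. It covers all $0<m<1$ and solutions of either sign. A similar test gives boundedness for positive times.
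\end{abstract}

\maketitle

\section{Introduction}

We consider the fractional fast diffusion problem, written for $v=u^m$:
\begin{equation}\label{MP}
\begin{cases}
(v^{1/m})_t+(-\Delta)^\sigma v=0 &\text{in }\Omega\times(0,T),\\
v=0&\text{in }(\R^n\setminus\Omega)\times(0,T),\\
v(\cdot,0)=v_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $0<m<1$ and $0<\sigma<1$. The operator and its bilinear form are
\begin{align*}
(-\Delta)^\sigma f(x)&=\mathrm{p.v.}\int_{\R^n}(f(x)-f(y))K(x-y)\,dy,\qquad K(z)=\frac{C_{n,\sigma}}{|z|^{n+2\sigma}},\\
\E(f,g)&=\frac12\iint_{\R^n\times\R^n}(f(x)-f(y))(g(x)-g(y))K(x-y)\,dx\,dy.
\end{align*}
The equation is singular, because its diffusion coefficient $m|v|^{1-1/m}$ is unbounded near $v=0$.

Athanasopoulos and Caffarelli \cite{AC} proved continuity for equations whose diffusion coefficient is bounded above. Kim and Lee \cite{KL} proved H\"older continuity of non-negative solutions of \eqref{MP} for $\frac{n-2\sigma}{n+2\sigma}<m<1$. They combine the Caffarelli--Silvestre extension with De Giorgi iteration, a logarithmic estimate and an isoperimetric inequality. De Pablo, Quir\'os and Rodr\'{\i}guez \cite{PQR} removed the extension and allowed rough kernels and changes of sign in the whole space. Local solutions with measurable kernels were treated by K.~Kim, H.-S.~Lee and Prasad \cite{KLP}, and by Z.~Li \cite{Li} under a weaker condition on the tail. These three papers also rest on De Giorgi iteration, and each has one argument near $v=0$ and another away from it.

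We reprove the two theorems stated in the introduction of \cite{KL}. The second is the main one, and its proof does not use the first. Throughout, $p=1/m$.

\begin{thm}[Boundedness for positive times]\label{thm-bound}
Let $\Omega$ be bounded and $m>\frac{n-2\sigma}{n+2\sigma}$. Let $0\le v\in L^2(0,T;H_0^\sigma(\Omega))\cap L^\infty(0,T;L^{p+1}(\Omega))$ solve \eqref{MP} in the sense of distributions, with $v(t)\to v_0$ in $L^{p+1}(\Omega)$ as $t\to0$. Then, for a.e.\ $t\in(0,T)$,
\[
\|v(t)\|_{\infty}\le C(n,\sigma,m)\,\|v_0\|_{p+1}^{1+(p-1)\vartheta}\,t^{-\vartheta},\qquad \vartheta=\frac{mn}{2mn-(n-2\sigma)(1+m)}.
\]
\end{thm}

By H\"older's inequality this gives the bound $C^*\|v_0\|_{2n/(n-2\sigma)}\,t^{-\vartheta}$ of \cite{KL}, with $C^*$ depending on $|\Omega|$ and on the size of $v_0$. Scaling shows that the latter dependence is necessary.

\begin{thm}[H\"older regularity]\label{thm-main}
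Let $n\ge1$ and $\sigma,m\in(0,1)$. There is $\beta=\beta(n,\sigma,m)\in(0,1)$ with the following property. Put
\[
Q_r(x_0,t_0)=\prod_{i=1}^n[x_0^i-r,x_0^i+r]\times[t_0-r^{2\sigma},t_0].
\]
Let $v$ be a weak solution of $(v^{1/m})_t+(-\Delta)^\sigma v=0$ in the interior of $Q_r(x_0,t_0)$, with $|v|\le M$ in $\R^n\times[t_0-r^{2\sigma},t_0]$. Then, for every $\gamma\in(0,1)$ and after a change on a null set,
\[
|v(x,t)-v(y,s)|\le C\Big(\frac{|x-y|}{r}+\frac{|t-s|}{r^{2\sigma}}\Big)^{\beta}\qquad\text{in }Q_{\gamma r}(x_0,t_0),
\]
where $C$ depends only on $n,\sigma,m,\gamma$ and $M$.
\end{thm}

To prove it, we rescale $v$ to a function $w$ with values in $[0,1]$ which solves $b(w)_t+(-\Delta)^\sigma w=0$, where $b(0)=0$ and $b(1)=1$. The derivative $b'$ may vanish, but it has a universal upper bound. The local mass of $b(w)$ is Lipschitz in time, so one of $w$ and $1-w$ has a definite mass at \emph{every} time in a short interval. Through the kernel $K$, this mass acts as a positive source, and it keeps that function above a growing bump. A barrier that only grows needs only an upper bound for $b'$. This is why the singularity plays no role.

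The ingredients have earlier sources. The closest argument is Silvestre's growth lemma for viscosity solutions of uniformly parabolic non-local equations \cite{Si2}, which uses a bump of time-dependent height. The control of tails in our iteration follows \cite{Si1,Si2}. A barrier growing from zero is also used by Prasad \cite{Pr} for the fractional $p$-Laplacian. Testing with the truncation by a barrier, and keeping the favourable cross term, is due to Caffarelli, Chan and Vasseur \cite{CCV}. Time-dependent truncation levels appear in \cite{Li}. The control of the local mass goes back to Herrero and Pierre \cite{HP}, and to Bonforte and V\'azquez \cite{BV} in the fractional case. We treat the time derivative by the convexity argument of Alt and Luckhaus \cite{AL}. The cylinders are those of DiBenedetto's intrinsic scaling \cite{Di}, and a comparison of the derivative of the nonlinearity with its secant slope occurs in \cite{AC}.

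What we add is the observation that the local mass can select the alternative beforehand, so that one increasing barrier reduces the oscillation in all regimes. We use that $(-\Delta)^\sigma$ maps test functions to bounded functions, so the measurable kernels of \cite{PQR,KLP,Li} are not covered. Our constants are not uniform as $\sigma\to1$.

The paper is arranged as follows. Section 2 describes the rescaling. Section 3 defines weak solutions and proves the one energy inequality we need. Theorem \ref{thm-main} is proved in Section 4, and Theorem \ref{thm-bound} in Section 5.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item $p=1/m>1$, $\Lambda=2p$, $s^p=|s|^{p-1}s$ for $s\in\R$, and $L=(-\Delta)^\sigma$.
\item $B_r(x)$ is the open Euclidean ball, and $B_r=B_r(0)$.
\item $H^\sigma=H^\sigma(\R^n)$, and $H_0^\sigma(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^\sigma$.
\item $\eta\in C_c^\infty(B_{1/2})$ is fixed, with $0\le\eta\le1$ and $\eta=1$ in $B_{1/4}$. It satisfies $|L\eta(y)|\le C(1+|y|)^{-n-2\sigma}$.
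\item Unless stated otherwise, $c,C,c_1,C_1,\dots$ are positive constants depending only on $n,\sigma,m$.
\end{itemize}

\section{Properties of the Equation under Rescaling}

We call a continuous, strictly increasing function $b:\R\to\R$ \emph{admissible} if $b(0)=0$, $b(1)=1$, and $b$ is $\Lambda$-Lipschitz on $[0,1]$. We will work with the equation
\begin{equation}\label{eq-b}
b(w)_t+Lw=0.
\end{equation}

\subsection{Intrinsic scaling}
For an interval $J=[\mu,\mu+\omega]$ with $\omega>0$, set
\[
\theta(J)=\frac{(\mu+\omega)^p-\mu^p}{\omega},\qquad b_J(s)=\frac{(\mu+\omega s)^p-\mu^p}{\omega\,\theta(J)}.
\]
If $(v^p)_t+Lv=0$ and $R>0$, then
\begin{equation}\label{eq-scale}
w(x,t)=\frac{v\big(Rx,\theta(J)R^{2\sigma}t\big)-\mu}{\omega}
\end{equation}
solves \eqref{eq-b} with $b=b_J$.

\begin{lemma}\label{lem-theta}
The function $b_J$ is admissible. Moreover, $\theta(J)\ge\frac12(\omega/2)^{p-1}$, and $\theta(J')\le\Lambda\theta(J)$ for every subinterval $J'\subset J$.
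\end{lemma}

\begin{proof}
Let $l=\max_J|s|\ge\omega/2$. By symmetry we may assume $l=\mu+\omega$. If $\mu\ge0$, then $l^p-\mu^p\ge l^{p-1}(l-\mu)=l^{p-1}\omega$. If $\mu<0$, then $l^p-\mu^p\ge l^p\ge l^{p-1}\omega/2$. Hence $\theta(J)\ge\frac12l^{p-1}$. So the derivative of $s^p$ on $J$ is at most $pl^{p-1}\le\Lambda\theta(J)$. All three claims follow.
\end{proof}

\subsection{Reflection}\label{sec-reflect}
If $w$ solves \eqref{eq-b} with $b$ admissible, then $1-w$ solves \eqref{eq-b} with the admissible function $s\mapsto1-b(1-s)$.

\section{Weak Solutions and an Energy Inequality}

\subsection{Weak solutions}
Let $D\subset\R^n$ be a bounded open set and $I$ a bounded open interval.

\begin{definition}\label{def-weak}
A function $w\in L^\infty(\R^n\times I)$ is a \emph{weak solution} of \eqref{eq-b} in $D\times I$ if $\zeta w\in L^2(I;H^\sigma)$ for every $\zeta\in C_c^\infty(D)$, and
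\[
\int_I\int_{D} b(w)\,\xi_t\,dx\,dt=\int_I\int_{\R^n} w\,L\xi\,dx\,dt\qquad\text{for all }\xi\in C_c^\infty(D\times I).
\]
\end{definition}

The case $b(s)=s^p$ is the notion used in Theorem \ref{thm-main}. The transformations of Section 2 preserve weak solutions.

In \cite{KL}, solutions either lie in the energy class or are required to satisfy $Lv\in L^1_{\rm loc}$. Definition \ref{def-weak} includes the bounded solutions of both kinds. For the second kind, let $f$ be a mollification of $v(\cdot,t)$ and use the identity
\[
\E(\zeta f,\zeta f)=\int\zeta^2f\,Lf\,dx+\frac12\iint f(x)f(y)(\zeta(x)-\zeta(y))^2K(x-y)\,dx\,dy.
\]
Its integral in time is bounded, uniformly in the mollification, in terms of $\zeta$, $\|v\|_\infty$ and a local $L^1$ norm of $Lv$. Fatou's lemma then gives $\zeta v\in L^2(I;H^\sigma)$.

Let $w$ be a weak solution, let $\vp\in H^\sigma$ be supported in a compact set $S\subset D$, and take $\zeta=1$ near $S$. Splitting $w=\zeta w+(1-\zeta)w$ shows that the integral $\E(w(t),\vp)$ converges absolutely, with
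\begin{equation}\label{eq-dual}
|\E(w(t),\vp)|\le C(n,\sigma,S,\zeta)\big(\|\zeta w(t)\|_{H^\sigma}+\|w\|_\infty\big)\|\vp\|_{H^\sigma}.
\end{equation}
Consequently, for all $s<t$ outside a null set and all such $\vp$,
\begin{equation}\label{eq-weak}
\int_D\big(b(w(t))-b(w(s))\big)\vp\,dx=-\int_s^t\E(w(t'),\vp)\,dt'.
\end{equation}
Indeed, for smooth $\vp$ this follows from the definition at the Lebesgue points of $t\mapsto b(w(t))\in L^2(D)$. The general case follows by mollifying $\vp$.

\subsection{Local energy inequality}
Formally, the next lemma is the equation tested with $(\psi-w)_+$.

\begin{lemma}[Local Energy Inequality]\label{lem-energy}
Let $b$ be admissible, and let $w$ be a weak solution of \eqref{eq-b} in $B_1\times(-1,0)$ with $0\le w\le1$ there. For $\e,\tau\in(0,1)$, put
\begin{equation}\label{eq-psi}
\psi(x,t)=\e\,(t+\tau)_+\,\eta(x),\qquad \vp=(\psi-w)_+\mathbf 1_{B_1}.
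\end{equation}
Then
\[
\int_{-\tau}^0\Big(\E(w,\vp)+\Lambda\e\int\vp\,dx\Big)dt\ge0.
\]
\end{lemma}

\begin{proof}
Let $X$ be the space of $H^\sigma$ functions supported in $\overline B_{1/2}$. If $0\le\zeta\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$, then $\vp=(\psi-\zeta w)_+$. Hence $\vp\in L^2(-1,0;X)$.

For $a,l\in[0,1]$, define $\Phi(a,l)=\int_0^l(b(s)-b(a))_+\,ds$. The inequality $y_+-z_+\le\mathbf 1_{\{y>0\}}(y-z)$ and the Lipschitz bound on $b$ give, for $a'\in[0,1]$ and $0\le l'\le l$,
\begin{align*}
\Phi(a,l)-\Phi(a',l)&\le(l-a)_+\big(b(a')-b(a)\big),\\
\Phi(a',l)-\Phi(a',l')&\le\Lambda(l-l')(l-a')_+.
\end{align*}
Let $0<h<1-\tau$. Add these inequalities with $(a,l)=(w,\psi)(x,t)$ and $(a',l')=(w,\psi)(x,t-h)$, noting that $0\le l-l'\le\e h$. Then integrate over $B_1$ and apply \eqref{eq-weak} with the test function $\vp(t)$. For $E(t)=\int_{B_1}\Phi(w,\psi)\,dx$ and a.e.\ $t\in(-\tau,0)$, we obtain
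\[
\frac{E(t)-E(t-h)}h\le\frac1h\int_{t-h}^t\E(w(s),\vp(t))\,ds+\Lambda\e\int_{B_1}\big(\psi(t)-w(t-h)\big)_+dx.
\]
Integrate over $t\in(-\tau,0)$. Since $E=0$ for $t\le-\tau$, the left side gives $\frac1h\int_{-h}^0E\,dt\ge0$.

Now let $h\to0$. By \eqref{eq-dual}, the map $s\mapsto\E(w(s),\cdot)$ belongs to $L^2(-1,0;X^*)$, so its time averages converge to it in $L^2(-\tau,0;X^*)$. The last term converges because translations are continuous in $L^1$.
\end{proof}

\section{H\"older Regularity}

\begin{lemma}[Oscillation Lemma]\label{lem-osc}
There are $\e,\tau\in(0,\frac12]$, depending only on $n,\sigma,m$, with the following property. Let $b$ be admissible, and let $w$ be a weak solution of \eqref{eq-b} in $B_1\times(-1,0)$ with $0\le w\le1$ there. Suppose that
\begin{equation}\label{eq-tail}
\int_{|y|\ge1}\frac{\dist(w(y,t),[0,1])}{|y|^{n+2\sigma}}\,dy\le\e\qquad\text{for a.e.\ }t\in(-1,0).
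\end{equation}
Then one of the inequalities $w\ge\e\tau/2$ and $w\le1-\e\tau/2$ holds a.e.\ in $B_{1/4}\times(-\tau/2,0)$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The local mass and the choice of $\tau$.}
Let $P(t)=\int b(w(t))\,\eta\,dx$ and $A=\int\eta\,dx$. The equation gives $P'=-\int w\,L\eta\,dx$ in the sense of distributions. By \eqref{eq-tail} and the decay of $L\eta$, we have $|P'|\le C_1$, with $C_1$ independent of $\e\le\frac12$. So we may regard $P$ as a Lipschitz function on $[-1,0]$.

The reflection of Section \ref{sec-reflect} preserves the hypotheses, exchanges the two conclusions, and replaces $P$ by $A-P$. We may therefore assume $P(0)\ge A/2$. Set $\tau=\min\{\frac12,\frac{A}{4C_1}\}$, so that $P\ge A/4$ on $(-\tau,0)$. Since $b(s)\le\Lambda s$ on $[0,1]$,
\begin{equation}\label{eq-mass}
\int_{B_1}w(y,t)\,dy\ge\frac A{4\Lambda}\qquad\text{for a.e.\ }t\in(-\tau,0).
\end{equation}

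\textbf{Step 2. The barrier and the choice of $\e$.}
Take $\psi$ and $\vp$ as in \eqref{eq-psi}, and fix a time $t\in(-\tau,0)$ outside a null set. Write
\[
w=\psi-\vp+g,\qquad g=\begin{cases}(w-\psi)_+&\text{in }B_1,\\ w&\text{outside }B_1.\end{cases}
\]
Since $g\vp=0$, we have $(g(x)-g(y))(\vp(x)-\vp(y))=-\vp(x)g(y)-\vp(y)g(x)$. Therefore
\begin{equation}\label{eq-split}
\E(w,\vp)=\int\vp\,L\psi\,dx-\E(\vp,\vp)-\int\vp(x)\int g(y)K(x-y)\,dy\,dx.
\end{equation}
Only points $x\in B_{1/2}$ contribute to the last term. For such $x$, we have $K(x-y)\ge c$ if $|y|<1$, and $K(x-y)\le C|y|^{-n-2\sigma}$ if $|y|\ge1$. In $B_1$ we have $g\ge0$ and $g\ge w-\e$. Thus \eqref{eq-mass} and \eqref{eq-tail} give
\[
\int g(y)K(x-y)\,dy\ge c\int_{B_1}(w-\e)\,dy-C\e\ge c_1-C\e.
\]
Also $|L\psi|\le C\e$ and $\E(\vp,\vp)\ge0$. So \eqref{eq-split} yields
\[
\E(w,\vp)+\Lambda\e\int\vp\,dx\le(C_2\e-c_1)\int\vp\,dx.
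\]
Choose $\e=\min\{\frac12,\frac{c_1}{2C_2}\}$. Then Lemma \ref{lem-energy} forces $\vp=0$ a.e., that is, $w\ge\psi$ in $B_1\times(-\tau,0)$. Finally, $\psi\ge\e\tau/2$ in $B_{1/4}\times(-\tau/2,0)$.
\end{proof}

\begin{thm}[H\"older estimates]\label{thm-decay}
There is $\beta=\beta(n,\sigma,m)\in(0,1)$ such that every weak solution of $(v^p)_t+Lv=0$ in $B_1\times(-1,0)$ with $|v|\le1$ in $\R^n\times(-1,0)$ satisfies
\[
\osc_{B_s\times(-s,0)}v\le Cs^\beta\qquad(0<s\le1).
\]
\end{thm}

\begin{proof}
Take $\e$ and $\tau$ from Lemma \ref{lem-osc}. Fix $\rho\in(0,\frac14]$ with $\Lambda\rho^{2\sigma}\le\tau/2$. Then fix $\kappa\in[1-\e\tau/2,1)$ so close to $1$ that
\begin{equation}\label{eq-kappa}
\frac{|\partial B_1|}{2\sigma}\sum_{i\ge1}(\kappa^{-i}-1)\rho^{2\sigma(i-1)}\le\e.
\end{equation}
This is possible because the series converges for $\kappa>\rho^{2\sigma}$ and tends to $0$ as $\kappa\uparrow1$.

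We construct intervals $J_0\supset J_1\supset\cdots$ with $|J_k|=2\kappa^k$ such that
\[
v\in J_k\quad\text{a.e.\ in}\quad\mathcal C_k=B_{\rho^k}\times\big(-\theta(J_k)\rho^{2\sigma k},0\big).
\]
These cylinders are automatically nested, since Lemma \ref{lem-theta} gives
\begin{equation}\label{eq-nest}
\theta(J_{k+1})\rho^{2\sigma}\le\tfrac\tau2\,\theta(J_k).
\end{equation}

Start with $J_0=[-1,1]$, for which $\theta(J_0)=1$. Given $J_0,\dots,J_k$, define $w$ by \eqref{eq-scale} with $J=J_k$ and $R=\rho^k$. Then $0\le w\le1$ in $B_1\times(-1,0)$. Let $i\ge1$, $\rho^{1-i}\le|y|<\rho^{-i}$ and $-1<t<0$. The value of $v$ corresponding to $(y,t)$ lies in $J_{\max\{k-i,0\}}$. This interval contains $J_k$ and has length at most $\kappa^{-i}|J_k|$, so
\[
\dist(w(y,t),[0,1])\le\kappa^{-i}-1.
\]
Summing over $i$ and using \eqref{eq-kappa}, we obtain \eqref{eq-tail}. By Lemma \ref{lem-osc}, on $B_{1/4}\times(-\tau/2,0)$ the function $w$ takes its values in one of the intervals $[1-\kappa,1]$ and $[0,\kappa]$. Let $J_{k+1}$ be the corresponding subinterval of $J_k$. By \eqref{eq-nest} and $\rho\le\frac14$, we have $v\in J_{k+1}$ a.e.\ in $\mathcal C_{k+1}$. This completes the induction.

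By Lemma \ref{lem-theta}, $\theta(J_k)\ge\frac12\kappa^{(p-1)k}$. Put $q=\min\{\rho,\kappa^{p-1}\rho^{2\sigma}\}$. Then $\mathcal C_k\supset B_s\times(-s,0)$ whenever $s\le q^k/2$. Since $q<\kappa<1$, we can define $\beta\in(0,1)$ by $q^\beta=\kappa$. For $q^{k+1}/2<s\le q^k/2$, the oscillation is at most $2\kappa^k\le2(2s/q)^\beta$. For $s>\frac12$ the same bound is trivial.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-main}}]
After a translation and the dilation $(x,t)\mapsto(rx,r^{2\sigma}t)$, we may assume $(x_0,t_0)=(0,0)$ and $r=1$. We may also assume $M>0$. Write $Q_\gamma=Q_\gamma(0,0)$. In this proof, $C$ also depends on $\gamma$ and $M$.

Choose $0<R\le1-\gamma$ with $M^{p-1}R^{2\sigma}\le1-\gamma^{2\sigma}$. For each $(x,t)\in Q_\gamma$, Theorem \ref{thm-decay} applies to the function $M^{-1}v(x+R\,\cdot\,,\,t+M^{p-1}R^{2\sigma}\,\cdot\,)$. It gives
\[
\osc_{B_d(x)\times(t-d,t)}v\le Cd^\beta\qquad\text{for }0<d\le d_0=\min\{R,M^{p-1}R^{2\sigma}\}.
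\]
Let $(x,t)$ and $(y,s)$ be distinct Lebesgue points of $v$ in the interior of $Q_\gamma$, with $s\le t$, and put $d=|x-y|+t-s$. If $2d\le d_0$, both points lie in $B_{2d}(x)\times(t'-2d,t')$ for $t'$ slightly larger than $t$. Hence $|v(x,t)-v(y,s)|\le Cd^\beta$. If $2d>d_0$, the same bound follows from $|v|\le M$. So $v$ extends from its Lebesgue points to a function on $Q_\gamma$ with the stated modulus of continuity.
\end{proof}

\section{Boundedness for Positive Times}

The estimate of Theorem \ref{thm-bound} is usually obtained by iteration, as in \cite{KL}, or by Green function methods; see \cite{BII}. Here we repeat the test of Lemma \ref{lem-energy} with a barrier that is constant in space. The lower bound \eqref{eq-nmp} below is an integrated form of the nonlinear maximum principle of Constantin and Vicol \cite{CV}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-bound}}]
Put $N=\|v_0\|_{p+1}$ and $d=2\sigma(p+1)/n$. Then $1/\vartheta=d-(p-1)$, and this is positive by the assumption on $m$. The same assumption gives $H_0^\sigma(\Omega)\subset L^{p+1}(\Omega)$. By density, \eqref{eq-weak} therefore holds for $v$, with $b(s)=s^p$, for all $\vp\in H^\sigma_0(\Omega)$.

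\textbf{Step 1. The $L^{p+1}$ norm does not increase.}
By convexity, $\frac p{p+1}(a^{p+1}-a'^{\,p+1})\le a(a^p-a'^{\,p})$ for $a,a'\ge0$. Take $a=v(t)$ and $a'=v(t-h)$, use \eqref{eq-weak} with $\vp=v(t)$, and let $h\to0$ as in Lemma \ref{lem-energy}. For a.e.\ $t_1<t_2$, this gives
\[
\tfrac p{p+1}\big(\|v(t_2)\|_{p+1}^{p+1}-\|v(t_1)\|_{p+1}^{p+1}\big)\le-\int_{t_1}^{t_2}\E(v,v)\,dt\le0.
\]
Hence $\|v(t)\|_{p+1}\le N$ for a.e.\ $t$, and we may assume $N>0$.

\textbf{Step 2. The energy inequality.}
Let $\psi(t)=C_*N^{d\vartheta}t^{-\vartheta}$, with $C_*$ to be chosen, and note that $d\vartheta=1+(p-1)\vartheta$. Put $\delta=\psi(T)$ and
\[
H(z)=\min\{z_+,\delta\},\qquad\Phi(a,l)=\int_l^{l+\delta}(a^p-s^p)_+\,ds.
\]
For $a\ge0$ and $l\ge\delta$,
\[
-\partial_l\Phi(a,l)=(a^p-l^p)_+-(a^p-(l+\delta)^p)_+\le p(2l)^{p-1}H(a-l).
\]
So, for $a,a'\ge0$ and $\delta\le l\le l'$,
\[
\Phi(a,l)-\Phi(a',l')\le H(a-l)(a^p-a'^{\,p})+p(2l')^{p-1}(l'-l)H(a'-l).
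\]
Let $\vp=H(v-\psi)$, which lies in $L^2(0,T;H_0^\sigma(\Omega))$, and let $E(t)=\int_\Omega\Phi(v,\psi)\,dx$. Take $(a,l)$ and $(a',l')$ to be the values of $(v,\psi)$ at times $t$ and $t-h$. Using \eqref{eq-weak} and letting $h\to0$ as before, we get, for a.e.\ $0<t_1<t_2<T$,
\begin{equation}\label{eq-E}
E(t_2)-E(t_1)\le\int_{t_1}^{t_2}\Big(p(2\psi)^{p-1}|\psi'|\int\vp\,dx-\E(v,\vp)\Big)dt.
\end{equation}

\textbf{Step 3. The choice of $C_*$.}
By Step 1, $|\{v>\psi/2\}|\le(2N/\psi)^{p+1}$. Define $R$ by $\frac12|B_R|=(2N/\psi)^{p+1}$. Then $v\le\psi/2$ on at least half of every ball of radius $R$.

The integrand of $\E(v,\vp)$ is non-negative, because $\vp$ is a non-decreasing function of $v$. Keep only the pairs with $\vp(x)>0$, $v(y)\le\psi/2$ and $|x-y|<R$, together with the symmetric pairs. This gives
\begin{equation}\label{eq-nmp}
\E(v,\vp)\ge c\,\psi R^{-2\sigma}\int\vp\,dx=c_2\,\psi\,(\psi/N)^d\int\vp\,dx.
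\end{equation}
On the other hand,
\[
p(2\psi)^{p-1}|\psi'|=p\,2^{p-1}\vartheta\,C_*^{-1/\vartheta}\,\psi\,(\psi/N)^d.
\]
For $C_*=C_*(n,\sigma,m)$ large, the right side of \eqref{eq-E} is therefore non-positive. Moreover,
\[
E(t_1)\le\delta\int_{\{v>\psi\}}v(t_1)^p\,dx\le\frac{\delta N^{p+1}}{\psi(t_1)}\to0\qquad\text{as }t_1\to0.
\]
Hence $E=0$ a.e., which means $v\le\psi$.
\end{proof}

\end{document}
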